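\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sch}{\mathbb S}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Vector-valued forms that come from scalar-valued forms]{The vector-valued Siegel modular forms that come from scalar-valued ones}
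\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every degree and for all large weights, which vector-valued
Siegel modular forms occur in the lowest Taylor term of a scalar-valued form
of level one along a product of Siegel half spaces. In degree at most seven
all of them do. From degree eight on some do not, and the obstruction comes
from the even unimodular lattices.
\end{abstract}

\maketitle

\begin{section}{Introduction}
In this paper we prove a converse to a construction of vector-valued Siegel
modular forms due to Cl\'ery and van der Geer \cite{C-vdG}. They take a
scalar-valued form $F$ of weight $k$ on ${\rm Sp}(2n+2m,\ZZ)$ that vanishes to
order $r$ along $\HH_n\times\HH_m$. They show that its lowest Taylor term
$t_r(F)$ is built from vector-valued forms of degree $n$ and $m$, and use this
to construct a number of cusp forms of degree up to~$7$. We determine which
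forms $f$ of degree $n$ arise in this way. For given $n$ and $r$ and all
large $k$, a form occurs if and only if its Fourier coefficients $a(T)$ satisfy
an explicit condition. For even $k$ it says that $a(T)$, viewed as a multilinear
form on the lattice with Gram matrix $2T$, vanishes as soon as one argument lies
in the radical or in a unimodular sublattice. When the condition holds we can
make $t_r(F)$ a pure tensor with first factor $f$, see Theorem~\ref{main}.
An auxiliary degree $m=O(n^2+r\log n)$ suffices, and linear growth in $r$
is necessary.

The first even unimodular lattice is $E_8$. As a consequence the construction
gives \emph{every} vector-valued form of large weight in degree $n\leq 7$, and
this fails in each degree $n\geq 8$. An explicit form that is missed comes from
the Schottky form. Some hypothesis on the weight is needed, already for $n=2$,
but our lower bound for $k$ is not effective. For cusp forms both the
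obstruction and the dependence of $k$ on $r$ disappear if $F$ is allowed to have
a level.

Since \cite{C-vdG} appeared, Cl\'ery, Faber and van der Geer \cite{CFG2,CFG3}
have shown that all forms of degree $2$ and $3$ can be derived from two of the
forms constructed there, by invariant theory and division by scalar-valued forms.
In another direction, the differential operators of Ibukiyama \cite{Ibu1} turn
all Taylor terms of $F$ into modular forms by adding derivatives of the lower
terms; see \cite{Ibu2} for Jacobi forms. For an Eisenstein series the pullback
formula \cite{BSY,Kozima} expresses the outcome as a sum over Hecke eigenforms.
These results do not say when the lower terms can be made to vanish, and we know
of no earlier description of the possible lowest terms in general degree.

The main step is to show that, on a general abelian variety of large dimension,
the theta functions of a lattice without unimodular summand have all the Taylor
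polynomials that their symmetry allows. For the lattice $A_1$ and order $2$ this
is well known, cf.\ \cite{Sasaki}. We prove it by computing a mean and a variance.
The idea of averaging over the real part of the period matrix is taken from Buser
and Sarnak \cite{Bu-Sa}, and the mean value formula, proved in an appendix, is a
variant of the Siegel--Weil formula. We then pass to modular forms by means of
Fourier--Jacobi series at the Satake boundary, cf.\ \cite{B-R}, and Serre's
vanishing theorem.
\end{section}

\begin{section}{The Image of the Restriction Map}\label{image}
Let $\Gamma_g={\rm Sp}(2g,\ZZ)$ and $\cA_g=\Gamma_g\backslash\HH_g$, and put
$\ee(x)=e^{2\pi i x}$. For a partition $\lambda$ with Schur functor
$\Sch_\lambda$ we write $M_{\lambda,k}(\Gamma_n)$ for the space of modular forms
for the representation $\det^k\otimes\,\Sch_\lambda(\CC^n)$, which has highest
weight $(k+\lambda_1,\ldots,k+\lambda_n)$. Throughout we have $n\geq 2$ and
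$g=n+m$.

We write $\tau\in\HH_g$ as
$\left(\begin{smallmatrix}\tau'&z\\ z^t&\tau''\end{smallmatrix}\right)$ with
$\tau'\in\HH_n$ and $\tau''\in\HH_m$. For $F\in M_k(\Gamma_g)$ let $t_s(F)$ be
the part of degree $s$ in $z$ of its Taylor series. We say that $F$ has order
$\geq r$ if $t_s(F)=0$ for $s<r$. In that case $t_r(F)$ lies in the space
$N_{r,k}$ of holomorphic functions $f(\tau',\tau'';z)$ that are homogeneous
polynomials of degree $r$ in $z$ and satisfy
\begin{equation}\label{law}
f(\gamma'\tau',\gamma''\tau'';{}^t\!j'^{-1}z\,j''^{-1})
=\det(j')^k\det(j'')^k f(\tau',\tau'';z)
\end{equation}
for $(\gamma',\gamma'')\in\Gamma_n\times\Gamma_m$, where $j'=c'\tau'+d'$ and
$j''=c''\tau''+d''$ (with the usual condition at infinity if $m=1$).
Cauchy's formula gives
$$
N_{r,k}=\bigoplus_{|\lambda|=r}M_{\lambda,k}(\Gamma_n)\otimes M_{\lambda,k}(\Gamma_m).
$$
This is the construction of \cite[Section 2]{C-vdG}. We say that a form in
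$M_{\lambda,k}(\Gamma_n)$ \emph{occurs} if, for some $m$, it is obtained from the
$\lambda$-component of such a $t_r(F)$ by applying a linear form to the second
factor.

Let $L$ be an even positive semi-definite lattice with radical $L_0$. By a theorem
of Eichler \cite{Eichler} a positive definite lattice is in a unique way an
orthogonal sum of indecomposable sublattices. So we have
$$
L/L_0=U\oplus K,
$$
with $U$ the sum of the unimodular indecomposable summands and $K$ the sum of the
others. We call $K$ the \emph{core} of $L$. A unimodular sublattice of $L/L_0$ is
an orthogonal summand, hence lies in $U$. We denote by $G_K$ the group of
automorphisms of $K$ that act trivially on the discriminant group $K^*/K$.

For a half-integral $n\times n$ matrix $T\geq 0$ let $L_T$ be $\ZZ^n$ with Gram
matrix $2T$ and let $K_T$ be its core. We view the standard representation
$\CC^n$ as the dual of $L_T\otimes\CC$. It contains the dual $K_T^\vee$ of
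$K_T\otimes\CC$.

\begin{definition}
A form $\sum_T a(T)\,\ee(\Tr T\tau')$ in $M_{\lambda,k}(\Gamma_n)$ is
\emph{admissible} if for each $T$ the coefficient $a(T)$ lies in
$\Sch_\lambda(K_T^\vee)$ and is invariant under $G_{K_T}$.
\end{definition}

An automorphism $\alpha$ of $L_T$ multiplies $a(T)$ by $\det(\alpha)^k$, so for
even $k$ the invariance is automatic. We call an element of $N_{r,k}$ admissible
if it is a sum of tensors with admissible first factor. If we view the columns of
$z$ as vectors in $L_T\otimes\CC$, this means that the coefficient of
$\ee(\Tr T\tau')$ is a $G_{K_T}$-invariant polynomial in the image of $z$ in
$(K_T\otimes\CC)^m$.

The condition comes from theta functions. Let $\tau\in\HH_d$, and for
$x,z\in L_\CC^d$ put $Q(x)=((x_a,x_b))_{a,b}$ and $(x,z)=\sum_a(x_a,z_a)$.
A theta function of index $L$ is an entire function $\varphi$ on $L_\CC^d$ with
$$
\varphi(z+x\tau+x')=\ee\big(-\tfrac12\Tr Q(x)\tau-(x,z)\big)\,\varphi(z)
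\qquad (x,x'\in L^d).
$$
It is constant along the radical by Liouville's theorem. For definite $L$ a basis
of these functions is given by
$$
\vartheta_{L,\mu}(\tau,z)=\sum_{x\in\mu+L^d}\ee\big(\tfrac12\Tr Q(x)\tau+(x,z)\big),
\qquad \mu\in(L^*/L)^d .
$$
Thus in general a theta function of index $L$ has the form
\begin{equation}\label{thetadec}
\vartheta_U(\tau,z_U)\sum_\mu c_\mu\,\vartheta_{K,\mu}(\tau,z_K),
\end{equation}
where $\vartheta_U=\vartheta_{U,0}$. Each $\vartheta_{K,\mu}$ is invariant under $G_K$.

\begin{proposition}\label{necessary}
If $F\in M_k(\Gamma_g)$ has order $\geq r$, then $t_r(F)$ is admissible.
Hence every form that occurs is admissible.
\end{proposition}
\begin{proof}
The coefficient of $\ee(\Tr T\tau')$ in $F$ is a theta function of index $L_T$ for
$\tau''$, so it has the form (\ref{thetadec}). For general $\tau''$ we have
$\vartheta_U(\tau'',0)\neq0$. Then the sum over $\mu$ has order $\geq r$, and the
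term of degree $r$ of the product is $\vartheta_U(\tau'',0)$ times that of the sum.
This is a $G_K$-invariant polynomial in $z_K$.
\end{proof}

Our main result is the converse.

\begin{theorem}\label{main}
Let $n\geq2$ and $r\geq1$, and let $m$ satisfy
\begin{equation}\label{mbound}
\binom{nm+r}{r}^2\leq 2^{\,m-10n^2}.
\end{equation}
There exist an integer $k_0$ and a non-zero scalar-valued form $h_0$ on $\Gamma_m$,
of even weight $\ell$, with the following property. For every $k\geq k_0$, every
partition $\lambda$ of $r$, every admissible $f\in M_{\lambda,k}(\Gamma_n)$ and every
$h\in M_{\lambda,k-\ell}(\Gamma_m)$ there is a form $F\in M_k(\Gamma_{n+m})$ with
$$
t_0(F)=\cdots=t_{r-1}(F)=0\qquad\text{and}\qquad t_r(F)=f\otimes h_0h .
$$
If $f$ is a cusp form, then $F$ can be taken to be a cusp form. In particular,
for $k$ large in terms of $n$ and $|\lambda|$, a form in $M_{\lambda,k}(\Gamma_n)$
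occurs if and only if it is admissible.
\end{theorem}

Since $\binom{nm+r}{r}\leq(e(1+nm/r))^r$, the inequality (\ref{mbound}) holds for
all $m\geq c\,(n^2+r\log n)$, with $c$ an absolute constant. The theorem is proved
in Sections \ref{jets}--\ref{global}.

\begin{corollary}\label{seven}
Fix $n\geq 2$ and $d\geq1$. Let $f\neq0$ be a modular form on $\Gamma_n$ of highest
weight $(a_1,\ldots,a_n)$, with $0<a_1-a_n\leq d$ and $a_n$ large in terms of $n$
and $d$. If $n\leq7$, then there is a scalar-valued form of level one whose lowest
term is a non-zero pure tensor $f\otimes f''$. For arbitrary $n$ the same holds if
$f$ is divisible by a scalar-valued cusp form of even weight.
\end{corollary}
\begin{proof}
Let $k$ be the largest even integer $\leq a_n$ and put $\lambda_i=a_i-k$, so that
$\lambda_n\in\{0,1\}$ and $|\lambda|\leq n(d+1)$. We have to show that $f$ is
admissible.

Let $T$ have rank $s<n$ and radical $L_0$, and let $W\subset\CC^n$ be the
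annihilator of $L_0$. The coefficient $a(T)$ is invariant under
${\rm Hom}(L_T/L_0,L_0)\rtimes\GL(L_0)$. The first factor is Zariski dense in the
unipotent radical of the stabilizer of $W$, so its invariants are
$\Sch_{(\lambda_1,\ldots,\lambda_s)}(W)\otimes
\Sch_{(\lambda_{s+1},\ldots,\lambda_n)}(\CC^n/W)$.
If $a(T)\neq 0$, invariance under $\GL(L_0)$ forces
$\lambda_{s+1},\ldots,\lambda_n$ to be equal and even, hence zero. So
$a(T)\in\Sch_\lambda(W)$. For $n\leq7$ we always have $U=0$, and we are done.

Now let $f=\chi f_1$ with $\chi$ a cusp form of even weight. Let $T=T_1+T_2$ with
$T_1\geq0$ and $T_2>0$ half-integral, and let $U$ be the unimodular part of $L_T$.
On $U$ we have $T_2\leq T$ and $\det(2T_2)\geq1=\det(2T)$, so $T_2=T$ there.
Hence $U$ lies in the radical of $T_1$. By the first part the coefficient of $f_1$
at $T_1$ lies in $\Sch_\lambda(K_T^\vee)$, and so does $a(T)$.
\end{proof}
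\end{section}

\begin{section}{Example: Forms of Degree Eight and Higher That Do Not Occur}
Let $n\geq8$. Let $E$ be the theta series of degree $n$ of the lattice $E_8$, and
let $J$ be the theta series of $E_8\oplus E_8$ minus that of $D_{16}^+$. So $E$ has
weight $4$, and $J$ is the extension to degree $n$ of the Schottky form, of
weight~$8$. We write $\partial$ for the matrix derivative that multiplies the
Fourier coefficient at $T$ by $T$. Then
$$
f=E\,\partial J-2\,J\,\partial E=E^3\,\partial(J/E^2)
$$
is a modular form for $\det^{12}\otimes\,{\rm Sym}^2(\CC^n)$.

\begin{proposition}
If $\psi$ is a scalar-valued form on $\Gamma_n$ with non-zero constant term, then
$\psi f$ does not occur, whatever the degree and the weight of $F$. Hence the first
assertion of Corollary~\ref{seven} fails for every $n\geq8$.
\end{proposition}
\begin{proof}
Let $2T_0$ be the Gram matrix of $E_8\oplus 0$. Suppose that $T_0=T_1+T_2$ with
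$T_1,T_2\geq0$ half-integral. Each root of $E_8$ lies in the radical of exactly one
$T_i$, and roots of different kinds are orthogonal. As the root system is
irreducible, one $T_i$ is zero. Since $J$ has no constant term, the coefficient of
$\psi f$ at $T_0$ is $a_\psi(0)\,a_J(T_0)\,T_0$. We have $a_J(T_0)>0$ because the
indecomposable lattice $D_{16}^+$ does not contain $E_8$. But $K_{T_0}=0$, so for
every $\lambda\neq0$ an admissible form has coefficient zero at $T_0$. Now apply
Proposition~\ref{necessary}. For $\psi$ we can take the Eisenstein series of any
even weight $>n+1$.
\end{proof}

There are cuspidal examples too. The Ikeda lift $I\in S_{10}(\Gamma_8)$ of $\Delta$
has coefficient $1$ at $T_0$, see \cite[Section 7]{C-vdG}. By the same argument the
cusp form $2E\,\partial I-5I\,\partial E$ and its multiples by such $\psi$ do not occur.
\end{section}

\begin{section}{Taylor Polynomials of Theta Functions}\label{jets}
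In this section and the next two we assume (\ref{mbound}). In particular
$m\geq10n^2$.

\begin{proposition}\label{span}
Let $K$ be an even positive definite lattice of rank $\leq n$ without non-zero
unimodular summand. For $\tau$ outside a proper analytic subset of $\HH_m$, the
Taylor polynomials of degree $\leq r$ at $z=0$ of the functions
$\vartheta_{K,\mu}(\tau,z)$ span the space of all $G_K$-invariant polynomials of
degree $\leq r$ on $K_\CC^m$.
\end{proposition}

We need some notation. Let $N$ be an even positive definite lattice of rank $\nu$.
For polynomials $P,P'$ on $N_\RR^m$ we put
$$
\langle P,P'\rangle=2^{\nu m/2}\int P(x)\overline{P'(x)}\,e^{-2\pi|x|^2}dx,
\qquad |x|^2=\Tr Q(x).
$$
For $\tau=X+iy1_m$ with $X$ real symmetric and $y>0$ we put
\begin{align*}
\vartheta_\mu(\tau;P)&=\sum_{x\in\mu+N^m}P(\sqrt y\,x)\,\ee(\tfrac12\Tr Q(x)\tau),\\
B_N(\tau;P,P')&=(2y)^{\nu m/2}(\det N)^{-m/2}\sum_{\mu\in(N^*/N)^m}
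\vartheta_\mu(\tau;P)\overline{\vartheta_\mu(\tau;P')}.
\end{align*}
The function $B_N$ is periodic in $X$, and we write ${\rm Av}$ for the mean over $X$.
For $u\in O(N_\QQ)$ let $d(u)$ be the index in $N^*$ of
$$
N_u=\{v\in N^*: uv-v\in N\}.
$$
We show in the appendix that for $m>2\nu$
\begin{equation}\label{mean}
\lim_{y\to0}{\rm Av}\,B_N(\tau;P,P')=\sum_{u\in O(N_\QQ)}d(u)^{-m}\,
\langle P,P'\circ u\rangle .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{span}]
We may assume that $K\neq0$, and it suffices to find one good $\tau$.

We first estimate the sum in (\ref{mean}) for $\nu\leq2n$. We have $d(u)=1$ if and
only if $u\in G_N$. If $d(u)=d$, then $N_u$ and $uN_u$ are sublattices of index $d$
in $N^*$. There are at most $d^\nu$ such sublattices, as one sees by descending in
steps of prime index. The pair $(N_u,uN_u)$ determines $u$ up to an automorphism of
$N_u$, and a finite subgroup of $\GL_\nu(\ZZ)$ embeds in $\GL_\nu(\ZZ/3\ZZ)$.
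Therefore
$$
\sum_{u\notin G_N}d(u)^{-m}\leq3^{\nu^2}\sum_{d\geq2}d^{2\nu-m}
\leq\epsilon:=3^{4n^2+1}\,2^{4n-m}.
$$

Next we claim that
\begin{equation}\label{square}
G_{K\oplus K}=G_K\times G_K .
\end{equation}
Indeed, an automorphism of $K\oplus K$ permutes the indecomposable summands, and it
permutes their discriminant groups accordingly. None of these groups is zero. So an
element of $G_{K\oplus K}$ maps each summand to itself. This is the only place
where we use the hypothesis on unimodular summands.

Let $P_1,\ldots,P_q$ be an orthonormal basis of the $G_K$-invariant polynomials of
degree $\leq r$, so that $q\leq\binom{nm+r}{r}$. Put
$b_{ij}=B_K(\tau;P_i,P_j)/|G_K|$. From the definition we have
$$
|G_K|^2\,|b_{ij}|^2=B_{K\oplus K}(\tau;P_i\otimes P_j,P_j\otimes P_i).
$$
We apply (\ref{mean}) to $K$ and to $K\oplus K$. All the inner products have
absolute value at most $1$. Using (\ref{square}) we find that the limits of
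${\rm Av}\,b_{ij}$ and of ${\rm Av}\,|b_{ij}|^2$ both differ from $\delta_{ij}$ by
at most $\epsilon$. Hence by (\ref{mbound})
$$
\lim_{y\to0}{\rm Av}\sum_{i,j}|b_{ij}-\delta_{ij}|^2\leq3\epsilon q^2
\leq3^{4n^2+2}\,2^{4n-10n^2}<1 .
$$
So there is a $\tau$ for which the matrix $(b_{ij})$ is invertible. Up to a scalar
it is the Gram matrix of the vectors $(\vartheta_\mu(\tau;P_i))_\mu$, and these are
therefore linearly independent.

In orthonormal coordinates $\vartheta_\mu(\tau;P)$ is the value at $z=0$ of
$P(\frac{\sqrt y}{2\pi i}\frac{\partial}{\partial z})\vartheta_{K,\mu}(\tau,z)$.
Every linear form on the space of invariant polynomials of degree $\leq r$ is given
in this way by an invariant $P$ of degree $\leq r$. So no non-zero linear form
vanishes on all our Taylor polynomials.
\end{proof}

From now on we fix a point $\tau_0''\in\HH_m$ such that
\begin{enumerate}
\item the conclusion of Proposition~\ref{span} holds at $\tau_0''$ for all $K$;
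\item $\vartheta_U(\tau_0'',0)\neq0$ for all even unimodular $U$;
\item the corresponding principally polarized abelian variety $A_0$ has
endomorphism ring $\ZZ$.
\end{enumerate}
Such a point exists, since these conditions exclude only countably many proper
analytic subsets.
\end{section}

\begin{section}{Restricting Fourier--Jacobi Coefficients}\label{FJ}
Let $0\leq j\leq n$. We refine the block decomposition of $\tau$, with diagonal
blocks of size $j$, $n-j$ and $m$:
$$
\tau=\begin{pmatrix}\tau_1&w&z_1\\ w^t&\sigma&z_2\\ z_1^t&z_2^t&\tau''\end{pmatrix},
\qquad z=\begin{pmatrix}z_1\\ z_2\end{pmatrix},
\qquad \tau_2=\begin{pmatrix}\sigma&z_2\\ z_2^t&\tau''\end{pmatrix}.
$$
An element $f$ of $N_{r,k}$ has a Fourier--Jacobi expansion
$$
f=\sum_T f_T(\sigma,\tau'',w,z_1,z_2)\,\ee(\Tr T\tau_1)
$$
over the half-integral $j\times j$ matrices $T\geq0$. For given $T$ we put $L=L_T$
and view $(w,z_1)$ as an element of $L_\CC^{g-j}$. For $j=0$ there is a single term,
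with $L=0$.

\begin{proposition}\label{lift}
Let $f\in N_{r,k}$ be admissible and let $\sigma_0\in\HH_{n-j}$. For every $T$ there
are a neighborhood $V$ of ${\rm diag}(\sigma_0,\tau_0'')$ in $\HH_{g-j}$ and a
holomorphic function $\varphi$ on $V\times L_\CC^{g-j}$, which for each
$\tau_2\in V$ is a theta function of index $L$, such that
$$
\varphi=f_T+\text{terms of degree $>r$ in $z$}.
$$
The same holds with $0$ in place of $r$.
\end{proposition}
\begin{proof}
The argument is the same for $r$ and for $0$. We choose a splitting
$L=L_0\oplus U\oplus K$ and omit $\sigma$ and $\tau''$ from the notation. By
(\ref{law}) the function $p=f_T$ satisfies
\begin{equation}\label{elliptic}
p(w+x\sigma+x',\,z_1+xz_2,\,z_2)
=\ee\big(-\tfrac12\Tr Q(x)\sigma-(x,w)\big)\,p(w,z_1,z_2)
\end{equation}
for $x,x'\in L^{n-j}$.

We first remove $L_0$ and $U$. The function $f_T$ is made up of the Fourier
coefficients of $f$ at the $n\times n$ matrices $S\geq 0$ with upper left block $T$.
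For these we have $L\subset L_S$, and both $L_0$ and $U$ map to zero in the core of
$L_S$. By admissibility $f_T$ depends on $z_1$ only through its $K$-component.
Then (\ref{elliptic}) shows that $f_T$ is a theta function of index $L_0\oplus U$ in
the corresponding components of $w$. Hence
$$
f_T=\vartheta_U(\sigma,w_U)\,f'(w_K,z_{1,K},z_2)
$$
with $f'$ holomorphic.

Next we show that $f'$ is invariant under $G_K$, acting on $w_K$ and $z_{1,K}$.
By (\ref{law}) an element $\alpha\in G_K$ multiplies $f'$ by $\det(\alpha)^k$.
Suppose that this factor is $-1$. For $S$ as above let $\bar L_S$ be $L_S$ modulo
its radical, and extend $\alpha$ to an isometry $\beta$ of $\bar L_S\otimes\QQ$ by
the identity on $K^\perp$. The orthogonal projection of $v\in\bar L_S^*$ to $K_\QQ$
lies in $K^*$, so $\beta v-v\in K$. Thus $\beta$ is an automorphism of $\bar L_S$
that induces an element of $G_{K_S}$, and it lifts to an automorphism of $L_S$ of
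determinant $-1$. The coefficient of $f$ at $S$ is fixed by this automorphism by
admissibility, and changes sign by (\ref{law}). So in this case $f'=0$.

Let $\mathcal P$ be the space of $G_K$-invariant functions $p$ of
$(w,z_1)\in K_\CC^{g-j}$ and $z_2$ that satisfy (\ref{elliptic}) for $K$ and are
polynomials of degree $\leq r$ in $(z_1,z_2)$. The coefficients are to be
holomorphic in $(\sigma,\tau'',w)$, for $(\sigma,\tau'')$ near $(\sigma_0,\tau_0'')$
and all $w$. Then $f'\in\mathcal P$. The substitution in (\ref{elliptic}) preserves
the degree in $z$. So $\mathcal P$ contains the subspace $\mathcal P'$ of Taylor
polynomials of degree $\leq r$ of the functions
$$
\sum_\mu c_\mu(\tau_2)\,\vartheta_{K,\mu}(\tau_2,(w,z_1)),
$$
with $c_\mu$ holomorphic near ${\rm diag}(\sigma_0,\tau_0'')$.

We show that every $p\in\mathcal P$ lies in $\mathcal P'$, by descending induction
on its order $a$ in $z_2$. If $a>r$, then $p=0$. Otherwise write the part of degree
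$a$ in $z_2$ as $\sum_{|i|=a}z_2^i\,p_i(w,z_1)$, with $i$ a multi-index. The terms
of degree $a$ in $z_2$ in (\ref{elliptic}) show that, for fixed $z_1$, each $p_i$ is
a theta function of index $K$ in $w$. So
$$
p_i(w,z_1)=\sum_{\mu'}\vartheta_{K,\mu'}(\sigma,w)\,p_{i,\mu'}(z_1).
$$
The $\vartheta_{K,\mu'}$ are linearly independent and $G_K$-invariant, so the
polynomials $p_{i,\mu'}$ are $G_K$-invariant. By the choice of $\tau_0''$ we can
write
$$
p_{i,\mu'}(z_1)=\sum_{\mu''}c_{i,\mu',\mu''}(\sigma,\tau'')\,
\vartheta_{K,\mu''}(\tau'',z_1)+\text{terms of degree $>r$},
$$
with coefficients holomorphic near $(\sigma_0,\tau_0'')$. For $z_2=0$ the function
$\vartheta_{K,(\mu',\mu'')}$ is the product of $\vartheta_{K,\mu'}(\sigma,w)$ and
$\vartheta_{K,\mu''}(\tau'',z_1)$. Hence subtracting from $p$ the Taylor polynomial
of $\sum z_2^i\,c_{i,\mu',\mu''}\,\vartheta_{K,(\mu',\mu'')}$ leaves an element of
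$\mathcal P$ of order $>a$ in $z_2$. This completes the induction.

So $f'$ is the Taylor polynomial of a family $\varphi'$ of theta functions of index
$K$. Since $f'$ is homogeneous of degree $r$, the function
$$
\varphi=\frac{\vartheta_U(\tau_2,(w_U,z_{1,U}))}{\vartheta_U(\tau'',0)}\,\varphi'
$$
has the required property.
\end{proof}
\end{section}

\begin{section}{Restricting from Large Degree}\label{global}
Let $\cX=\cA_g^*$ and $\cY=\cA_n^*\times\cA_m^*$, where the star denotes the Satake
compactification. Taking products of abelian varieties defines a finite morphism
$\iota:\cY\to\cX$. Let $\cM_k$ be the analytic sheaf on $\cX$ whose sections over an
open set are the holomorphic functions on its preimage in $\HH_g$ that transform
with weight $k$. Let $\cN_{s,k}$ be the sheaf on $\cY$ defined in the same way by
(\ref{law}), with polynomials of degree $s$. These sheaves are coherent by
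\cite[Theorem 10.14]{B-B}, which applies since $n,m\geq2$.

We treat modular forms and cusp forms together. Let $\cI_{0,k}$ be $\cM_k$ or, in
the cuspidal case, the kernel of the Siegel operator on $\cM_k$. In the cuspidal
case we consider only those admissible elements of $N_{r,k}$ that are cuspidal in
$\tau'$. We define inductively
$$
\cI_{s+1,k}=\ker\big(t_s:\cI_{s,k}\to\iota_*\cN_{s,k}\big),
\qquad\text{and we put}\quad \cG_k=t_r(\cI_{r,k}).
$$
The maps $t_s$ are $\cO_\cX$-linear, so these sheaves are coherent. We fix an even
$\kappa$ such that the forms of weight $\kappa$ define ample line bundles without
base points on $\cA_g^*$, $\cA_n^*$ and $\cA_m^*$. We write $\cO(1)$ for this bundle
on $\cX$ and for its pullback $\cN_{0,\kappa}$ to $\cY$. Raising $k$ by $\kappa$
twists all our sheaves by $\cO(1)$.

\begin{proposition}\label{stalk}
Let $\eta\in\cA_n^*\times\{A_0\}$ and $\xi=\iota(\eta)$. Then
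$\iota^{-1}(\xi)=\{\eta\}$. The stalk $\cG_{k,\xi}$ is an
$\cO_{\cY,\eta}$-submodule of $(\cN_{r,k})_\eta$ that contains the germs of all
admissible elements of $N_{r,k}$.
\end{proposition}
\begin{proof}
Write $\eta=(A,A_0)$, with $A$ given by $\sigma_0\in\HH_{n-j}$. A principally
polarized abelian variety decomposes uniquely into indecomposable ones, and $A_0$ is
simple of dimension $m>n$. So $\eta$ is the only point above $\xi$, and
$(\iota_*\cN_{s,k})_\xi=(\cN_{s,k})_\eta$ for all $s$. Moreover
${\rm Aut}(A\times A_0)={\rm Aut}(A)\times\{\pm1\}$.

We use the coordinates of Section~\ref{FJ}. The stabilizer in $\Gamma_g$ of the
boundary point ${\rm diag}(\sigma_0,\tau_0'')$ is $R\rtimes D$, where $R$ is the
integral unipotent radical and
$$
D=\GL_j(\ZZ)\times{\rm Aut}(A\times A_0)\subset\Gamma_n\times\Gamma_m .
$$
Put $v={\rm Im}(w,z_1)$ and $Y={\rm Im}\,\tau_1-v\,({\rm Im}\,\tau_2)^{-1}v^t$. This
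matrix is positive definite and invariant under $R$. The germs of $\cM_k$ at $\xi$
are given by the holomorphic functions of weight $k$ for $R\rtimes D$ on the sets
$$
\{\tau\in\HH_g:\ \tau_2\in V,\ \ x^tYx>C\ \text{ for all }0\neq x\in\ZZ^j\},
$$
with $V$ a small invariant neighborhood of ${\rm diag}(\sigma_0,\tau_0'')$ and $C$
large; see \cite[II.6]{Freitag} or \cite[Section 2]{B-R}. The intersections of these
sets with $\HH_n\times\HH_m$ describe the germs at $\eta$ in the same way.

Let $f\in N_{r,k}$ be admissible. For a given $T$ let $f_{[T]}$ be the sum of the
terms $f_{T'}\,\ee(\Tr T'\tau_1)$ with $T'$ in the $\GL_j(\ZZ)$-orbit of $T$. We
first show that the germ of $f_{[T]}$ lies in $\cG_{k,\xi}$. Take $\varphi$ as in
Proposition~\ref{lift} and put $\psi=\varphi\,\ee(\Tr T\tau_1)$. This function is
invariant under $R$, has order $\geq r$, and $t_r(\psi)=f_T\,\ee(\Tr T\tau_1)$.
The stabilizer $D_T$ of $T$ in $D$ fixes $t_r(\psi)$. The orbit of $\psi$ under
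$D_T$ is finite, because $\varphi$ is constant along the radical of $L_T$. After
averaging over this orbit we may therefore assume that $\psi$ is invariant
under $D_T$.

The function $|\psi|\,e^{2\pi\Tr TY}$ is independent of $\tau_1$ and periodic in
$(w,z_1)$ for a lattice of full rank. So it is bounded by a constant $c$ when
$\tau_2$ stays in a compact subset of $V$. The series
$$
\sum_{\gamma\in D_T\backslash D}\psi|_k\gamma
$$
is then majorized by $c\sum_{T'\geq0}e^{-2\pi\Tr T'Y}$ and converges locally
uniformly. Its sum is invariant under $R\rtimes D$, has order $\geq r$ and has $r$th
term $f_{[T]}$. In the cuspidal case only $T>0$ is needed, and then the sum is killed
by the Siegel operator. So we have found a germ of $\cI_{r,k}$ that maps to $f_{[T]}$.

All the $f_{[T]}$ are sections of $\iota_*\cN_{r,k}$ over one neighborhood $\Omega$
of $\xi$, and $\sum f_{[T]}$ converges to $f$ locally uniformly on
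$\HH_n\times\HH_m$. This notion of convergence makes the space of sections over
$\Omega$ a Fr\'echet space. By the closed graph theorem its topology is the
canonical one on the sections of a coherent sheaf. Cartan's closure theorem says
that the sections whose germ at a point lies in a given submodule of the stalk form
a closed subspace for this topology \cite[V.6]{G-R}. Hence the germ of $f$ lies in
$\cG_{k,\xi}$.

Finally we apply this, in the non-cuspidal case, with $0$ in place of $r$. All
elements of $N_{0,a\kappa}$ are admissible, and for large $a$ they generate
$(\iota_*\cO_\cY)(a)$ as an $\cO_\cX$-module. So $\cO_{\cX,\xi}\to\cO_{\cY,\eta}$ is
surjective, and $\cG_{k,\xi}$ is an $\cO_{\cY,\eta}$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An admissible element of $N_{r,k'}$ with $k'\equiv k\bmod\kappa$ defines a map
$\cO((k-k')/\kappa)\to\cN_{r,k}$. Let $\cE_k\subset\cN_{r,k}$ be the sum of the
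images of all these maps. It is coherent since $\cY$ is compact, and
$\cE_{k+\kappa}=\cE_k(1)$. Let $\mathfrak a\subset\cO_\cX$ be the largest ideal sheaf
with
$$
\mathfrak a\cdot\iota_*\cE_k\subset\cG_k
$$
for all $k$, in both the cuspidal and the non-cuspidal case. It is coherent because
only $k$ modulo $\kappa$ matters.

By Proposition~\ref{stalk} the zero set of $\mathfrak b=\mathfrak a\,\cO_\cY$ does
not meet $\cA_n^*\times\{A_0\}$. Its projection to $\cA_m^*$ is therefore a proper
closed subvariety. We choose a non-zero form $h_0$ on $\Gamma_m$, of weight $\ell$
divisible by $\kappa$, that vanishes on this subvariety. After replacing $h_0$ by a
power we may assume, by the Nullstellensatz, that its pullback to $\cY$ lies locally
in $\mathfrak b$.

Let $f$ and $h$ be as in the theorem. Near a given point of $\cY$ we write
$$
f\otimes h_0h=(h_0/b)\,(f\otimes bh),
$$
with $b$ a form of weight $\ell$ on $\Gamma_m$ that does not vanish there. Since
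$f\otimes bh$ is admissible, $f\otimes h_0h$ is a global section of
$\iota_*(\mathfrak b\,\cE_k)=\mathfrak a\cdot\iota_*\cE_k$, hence of $\cG_k$.
By Serre's vanishing theorem there is a $k_0$ such that
$H^1(\cX,\cI_{r+1,k})=0$ for all $k\geq k_0$. For these $k$ the exact sequence
$$
0\to\cI_{r+1,k}\to\cI_{r,k}\to\cG_k\to0
$$
gives the form $F$.

For the last assertion, and for Corollary~\ref{seven}, we need $h\neq0$. Choose
$m\equiv n\bmod2$. If $f\neq0$, then $nk+r$ is even, and so is $m(k-\ell)+r$. Thus
$-1\in\Gamma_m$ acts trivially, and the coherent sheaf on $\cA_m^*$ with space of
sections $M_{\lambda,k-\ell}(\Gamma_m)$ is not zero. It has a non-zero section for
large $k$.
\end{proof}
\end{section}

\begin{section}{Small Degree, Small Weight and Higher Level}
We now look at the hypotheses of Theorem~\ref{main}. Put
$T_1={\rm diag}(1,0,\ldots,0)$.

\begin{proposition}\label{limits}
Let $m\geq 1$ be arbitrary and let $F\in M_k(\Gamma_{n+m})$ be a non-zero form of
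order exactly $r\geq1$. Then $m<2k$. If the coefficient of $\ee(\Tr T_1\tau')$ in
$t_r(F)$ is not zero, then $r\leq2m$.
\end{proposition}
\begin{proof}
In degree $>2k$ all forms of weight $k$ are singular, so the Siegel operator is
injective there, see \cite[Anhang IV]{Freitag}. Its $n$th power kills $F$, because
$F$ vanishes on $\HH_n\times\HH_m$. Hence $m<2k$.

The coefficient of $F$ at $T_1$ is a theta function of index $A_1$ in the first row
of $z$. For general $\tau''$ it defines a divisor $Z\in|2\Theta|$ on a principally
polarized abelian variety $A$ of dimension $m$, with multiplicity $r$ at the origin.
By Ein and Lazarsfeld \cite[\S3]{E-L} the pair $(A,\frac12Z)$ is log canonical, and
this gives $r/2\leq m$.
\end{proof}

By the first assertion, for given $n$ and $k$ only finitely many $\lambda$ admit a
non-zero form that occurs. On the other hand, for $n=2$ and fixed even $k\geq6$ the
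Klingen--Eisenstein series give non-zero admissible forms with $\lambda=(r)$ for all
large even $r$. So $k_0$ has to depend on $r$.

The second assertion shows that $m$ has to grow linearly with $r$, since for even $r$
and large even $k$ there are admissible forms with $a(T_1)\neq0$. To see this, take
$m$ as in (\ref{mbound}) and $j=n$. Proposition~\ref{span} and the series in the proof
of Proposition~\ref{stalk} give a germ of $\cI_{r,k}$ whose $r$th term has
coefficient $z_{11}^r$ at $T_1$. For large $k$ the sheaf $\cI_{r,k}$ is generated by
its global sections. An $r$th term has coefficient zero at $T=0$, and $T_1$ is not a
sum of two non-zero half-integral semi-definite matrices. So some global section
has an $r$th term with non-zero coefficient at $T_1$.

If we allow $F$ to have a level, then for cusp forms admissibility is not needed and
one bound on $k$ serves for all $r$. The proof uses shrinking congruence subgroups,
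in the spirit of Burger and Sarnak \cite{Bur-Sa}. We write $\Gamma_g[N]$ for the
principal congruence subgroup of level $N$.

\begin{proposition}\label{level}
Let $m\geq n$, $k>2g$ and $r\geq0$. There is an $N$ such that every cusp form in
$N_{r,k}$ equals $t_r(F)$ for a scalar-valued cusp form $F$ of weight $k$ and order
$\geq r$ on $(\Gamma_n\times\Gamma_m)\,\Gamma_g[N]$. In particular, for $k>4n$ and any
$\lambda$, every non-zero cusp form $f\in M_{\lambda,k}(\Gamma_n)$ gives a lowest term
$f\otimes f$ of a scalar-valued cusp form of degree $2n$ on a congruence subgroup.
\end{proposition}
\begin{proof}
Put $H_\infty=\Gamma_n\times\Gamma_m$ and $H_N=H_\infty\Gamma_g[N]$. Let $\mathcal J$
be the space of polynomials of degree $\leq r$ in $z$, with coefficients holomorphic
on $\HH_n\times\HH_m$, that are invariant under $H_\infty$ in weight $k$ up to terms
of degree $>r$, and whose Fourier expansions in $\tau'$ and $\tau''$ involve only
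positive definite matrices. The lowest term of an element of $\mathcal J$ is a cusp
form in some $N_{s,k}$, so $\mathcal J$ has finite dimension. It contains the cusp
forms of $N_{r,k}$.

For a polynomial $p$ in $\omega=(\tau-i)(\tau+i)^{-1}$ consider the Poincar\'e series
$$
P_N(p)=\sum_{\gamma\in H_N}\big(p(\omega)\det(\tau+i)^{-k}\big)\big|_k\gamma .
$$
For $k>2g$ the sum over all of $\Gamma_g$ converges absolutely and locally uniformly,
and for finite $N$ the series $P_N(p)$ is a cusp form. An element of $\Gamma_g$
outside $H_\infty$ lies in only finitely many $H_N$, so $P_N(p)\to P_\infty(p)$.
The Taylor polynomials of degree $\leq r$ of all these functions lie in $\mathcal J$.

The off-diagonal block of $\omega$ is $2i(\tau'+i)^{-1}z(\tau''+i)^{-1}$ up to terms
of higher degree. If $p$ is homogeneous of degree $s$ in this block, then
$P_\infty(p)$ has order $\geq s$. Its $s$th term is the vector-valued Poincar\'e
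series for $H_\infty$ attached to the polynomial $p$ on the bounded model of
$\HH_n\times\HH_m$. These series span the cusp forms of $N_{s,k}$: by unfolding, a
cusp form orthogonal to all of them has zero Taylor series at the origin of the
bounded model. It follows that the Taylor polynomials of finitely many $P_\infty(p)$
span $\mathcal J$. For large $N$ the same then holds for the $P_N(p)$, and this
gives the result.
\end{proof}

\begin{question}
The use of Serre's theorem gives no bound for $k_0$. By Proposition~\ref{limits}, a
form with $a(T_1)\neq0$ can occur only if $k>r/4$. Is there a constant $c_n$ such
that all admissible forms in $M_{\lambda,k}(\Gamma_n)$ occur as soon as
$k\geq c_n|\lambda|$?
\end{question}
\end{section}

\begin{section}{Appendix: A Mean Value Formula for Theta Series}
We keep the notation of Section~\ref{jets}, with $N\neq0$ an even positive definite
lattice of rank $\nu$.

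\begin{proposition}
Formula (\ref{mean}) holds for $m>2\nu$.
\end{proposition}
\begin{proof}
Constants may depend on $N$, $m$, $P$ and $P'$, but not on $y$. Taking the mean over
$X$ term by term gives
$$
{\rm Av}\,B_N=(2y)^{\nu m/2}(\det N)^{-m/2}\sum_{x,x'}
P(\sqrt y\,x)\,\overline{P'(\sqrt y\,x')}\,e^{-2\pi y|x|^2},
$$
where the sum is over the $x,x'\in(N^*)^m$ with $x'\equiv x\bmod N^m$ and
$Q(x')=Q(x)$. Such a pair determines the sublattice $M\subset N^*$ spanned by the
$x_a$, and an isometric embedding $u:M\to N^*$ with $ux_a=x_a'$.

We bound the contribution of the pairs with given $(M,u)$. Let $b_1,\ldots,b_s$ be a
Minkowski reduced basis of $M$ and write $x_a=\sum_iA_{ia}b_i$. The rows
$A_i\in\ZZ^m$ are non-zero, and $|x|^2\geq c\sum_i|b_i|^2|A_i|^2$ with $c>0$
depending only on $\nu$. Each summand is $O(e^{-\pi y|x|^2})$, and
$\sum_{0\neq A\in\ZZ^m}e^{-t^2|A|^2}=O(t^{-m})$ uniformly for $t>0$. So the
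contribution of $(M,u)$ is
\begin{equation}\label{domination}
O\Big(y^{(\nu-s)m/2}\prod_{i=1}^s|b_i|^{-m}\Big).
\end{equation}
The pair $(M,u)$ is determined by the $b_i$ and the $ub_i$, and for given $b_i$ there
are $O(|b_i|^\nu)$ choices for $ub_i$. The series $\sum_{0\neq b\in N^*}|b|^{\nu-m}$
converges because $m>2\nu$. Hence the products in (\ref{domination}) have a finite
sum over all $(M,u)$.

It follows that the pairs with $s<\nu$ contribute $O(y^{m/2})$ as $y\to0$. The
remaining pairs are the $(x,ux)$ with $u\in O(N_\QQ)$ and $x\in N_u^m$ of rank $\nu$.
By (\ref{domination}) and dominated convergence we may take the limit for each $u$
separately. For fixed $u$ we may add the $x\in N_u^m$ of smaller rank, as they
contribute $O(y^{m/2})$. We then have a Riemann sum over the lattice
$\sqrt y\,N_u^m$, whose covolume is $y^{\nu m/2}d(u)^m(\det N)^{-m/2}$. Its limit is
$d(u)^{-m}\langle P,P'\circ u\rangle$.
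\end{proof}
\end{section}

\end{document}
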